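# Simultaneous separation in any number of bounded degree trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $k$ trees of maximum degree at most $r$ on a common label set. Let $f(r,k)$ be the largest asymptotic density that can be guaranteed for two sets of labels separated by a single edge in every tree. Snir and Yuster determined $f(r,2)$ and $f(3,3)$, conjectured the value of $f(r,3)$, and asked whether a certain formula gives $f(r,k)$ in general. We prove their conjecture. We also prove the general formula for all $k$ when $r\ge9$, for all odd $k$ when $r\ge5$, and for all $r$ when $k\le5$. In the remaining cases we show that it is correct within a factor of $3$.

## 1. Introduction

Let $T_1,\dots,T_k$ be trees of maximum degree at most $r$, each having $n$ of its vertices labelled bijectively by $[n]$. Sets $X,Y\subseteq[n]$ are *simultaneously separated* if every $T_i$ has an edge whose deletion leaves $X$ in one component and $Y$ in the other. Let $f(r,k,n)$ be the largest value of $\min(|X|,|Y|)$ that can be guaranteed, and let $f(r,k)=\lim_{n\to\infty}f(r,k,n)/n$. The limit exists [3, Proposition 5.1].

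Throughout the paper,
$$
s=r-1,\qquad g=\frac{r^2}{s}=r+1+\frac1s,\qquad
D_k=\begin{cases} r\,g^{(k-1)/2}&k\text{ odd},\\ 2r\,g^{(k-2)/2}&k\text{ even}.\end{cases}
$$
Note that $r^2+g=rg$.

**Previous results.** Jordan's centroid theorem [2] gives $f(r,1)=1/r$. Snir and Yuster [3] proved
$$f(2,k)=2^{-k},\qquad f(r,2)=\frac1{2r},\qquad f(3,3)=\frac2{27}.$$
As noted in [1], the lower bound on $f(3,2)$ also follows from an observation of Spencer. Snir and Yuster conjectured that $f(r,3)=(r-1)/r^3$ for all $r$ [3, Conjecture 1.2]. They outlined a construction for the bound $f(r,k)\le1/D_k$ and asked whether equality always holds [3, Section 5].

They also asked for the least number $h(k)$ of leaves that forces $k$ unrooted binary phylogenetic trees to share a quartet, that is, two simultaneously separated pairs. Currie, Czabarka, Fischer, Simmons, Székely and Wicke [1] gave a four-times iterated exponential upper bound on $h(k)$.

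**New results.**

**Theorem 1.** *Let $r\ge3$ and $k\ge1$.*

*(a) The formula*
$$
f(r,k)=\frac1{D_k}=\begin{cases}(r-1)^{(k-1)/2}/r^k&k\text{ odd},\\ (r-1)^{(k-2)/2}/(2r^{k-1})&k\text{ even}\end{cases}
$$
*holds in each of the following cases:*

- *$k\le5$ and $r$ is arbitrary;*
- *$r\ge5$ and $k$ is odd;*
- *$r\ge9$ and $k$ is arbitrary.*

*(b) In all cases $1/(3D_k)\le f(r,k)\le1/D_k$. In particular, $\lim_{k\to\infty}f(r,k)^{1/k}=\sqrt{r-1}/r$.*

*If all labels are on leaves, the lower bounds hold for every $n\ge2$ with no error term.*

The case $k=3$ is the conjecture of [3]. For binary trees we obtain the new values $f(3,4)=1/27$ and $f(3,5)=4/243$. The proof also gives the following bounds.

**Corollary 2.** *We have $h(4)\le28$, $h(5)\le61$, and $h(k)\le\lceil3.5\,(3/\sqrt2)^k\rceil$ for every $k$.*

We do not determine the exact value of $f(r,k)$ when $r\in\{3,4\}$ and $k\ge6$, or when $5\le r\le8$ and $k\ge6$ is even.

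**Method.** We cut the trees successively and track the pair of surviving set sizes. The main step, Lemma 4, treats two trees at once. Unequal branches at the centroid of one tree can cause a loss. This loss is repaid by a second tree whose heaviest branch is at least as heavy. We use the lemma to show that certain polygonal regions of size pairs reproduce themselves, scaled by exactly $g$, after every two trees.

Sections 2–7 prove the lower bounds for trees with all labels on leaves. Section 8 proves the upper bound, which requires a small correction to the construction in [3]. Section 9 completes the proofs.

## 2. Positions and two basic inequalities

In Sections 2–7, all trees have maximum degree at most $r$, where $r\ge3$, and all labels are on leaves. Unlabelled leaves are allowed. By subdividing an edge, we may assume that each tree has at least three vertices.

A *side* of a tree is the set of labels in one of the two components obtained by deleting an edge. For convenience, $\varnothing$ and $[n]$ also count as sides.

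For $x,y>0$, a *position of type $(m;x,y)$* consists of $m$ trees on a common label set, a real number $N\ge1$, and sets of labels $X,Y$ with $|X|\ge xN$ and $|Y|\ge yN$. The sets need not be disjoint. The position is *good* if there are sides $S_1,\dots,S_m$, one from each tree, such that
$$
\Big|X\cap\bigcap_iS_i\Big|\ge N,\qquad \Big|Y\setminus\bigcup_iS_i\Big|\ge N.
$$
Otherwise it is *bad*. A successful choice never uses $\varnothing$ or $[n]$.

Let $W_m$ be the set of $(x,y)$ for which every position of type $(m;x,y)$ is good. It is symmetric, upward closed, and contained in $W_0=[1,\infty)^2$. Moreover,
$$
(z,z)\in W_k\ \Longrightarrow\ \text{any $k$ trees have simultaneously separated sets of size at least }n/z. \tag{1}
$$
To see this, take $X=Y=[n]$ and $N=n/z$ if $n\ge z$. If $2\le n<z$, take two singletons.

Call a function $w$ *$m$-valid at $t$* if $(t,w(t))\in W_m$. In a position, define the weights
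$$
\mu(S)=x\frac{|S\cap X|}{|X|},\qquad \nu(S)=y\frac{|S\cap Y|}{|Y|}.
$$
Suppose a position with $m+j$ trees is bad. Choose sides in $j$ of its trees. Let $S$ be their intersection, and let $S'$ be the intersection of their complements. Then
$$
\nu(S')<w(\mu(S))\quad\text{whenever $w$ is $m$-valid at }\mu(S). \tag{2}
$$
Otherwise $X\cap S$, $Y\cap S'$ and the other $m$ trees would form a good position, and the original position would be good.

Our arguments are homogeneous in each coordinate, so we will sometimes change the units in which $x$ and $y$ are measured. In the original units, the following centroid construction is used only when $x\ge2$, so that $|X|\ge2$.

Each tree has a vertex whose deletion leaves components of $\mu$-weight at most $x/2$. If this vertex is a leaf, its neighbour has the same property, since $|X|\ge2$. Choose such a vertex that is not a leaf. The label sets of the components, padded with empty sets, partition $[n]$ into $r$ sides. We call these the *branches* of the tree.

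Write $\xi_1\ge\dots\ge\xi_r$ for the $\mu$-weights of the branches, and put $\zeta_i=x-\xi_i$. Then
$$
\frac xr\le\xi_1\le\frac x2,\qquad x-\xi_1\le\zeta_i\le s\xi_1,\qquad \sum_i\zeta_i=sx.
$$
In a bad position of type $(m+1;x,y)$, every tree satisfies
$$y<w(\xi_1)+w(\zeta_1), \tag{R1}$$
$$y<\sum_{i=1}^rw(\zeta_i), \tag{R2}$$
provided $w$ is $m$-valid at the arguments that appear. For (R1), apply (2) to the heaviest branch and to its complement. For (R2), apply it to the complement of each branch.

If in addition $t\le\xi_1$ and $w$ is convex on $[t,x-t]$, then (R1) implies
$$y<w(t)+w(x-t). \tag{R1$'$}$$
The condition $t\le\xi_1$ always holds for $t=x/r$.

For $u,v>0$, define the convex sets
$$
O(u,v)=\Big\{(x,y):x\ge u,\ y\ge v,\ \frac xu+\frac yv\ge r\Big\},
$$
$$
E(u,v)=\Big\{(x,y):x\ge2u,\ y\ge2v,\ \frac{sx}u+\frac yv\ge r^2,\ \frac xu+\frac{sy}v\ge r^2\Big\}.
$$
Thus $O(u,v)$ is the upward closure of the segment from $(u,sv)$ to $(su,v)$, and $(ru,rv)\in E(u,v)$.

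**Lemma 3.** *Suppose $O(u,v)\subseteq W_m$.*

*(a) We have $E(u,v)\subseteq W_{m+1}$.*

*(b) Suppose $x/u+y/v=rg$ and $g\le x/u\le rg/2$. In a bad position of type $(m+2;x,y)$, every tree has $\xi_1<2u$.*

*Proof.* Choose units so that $u=v=1$.

(a) By exchanging the roles of $X$ and $Y$, it suffices to rule out a bad position with $2\le x\le r$ and $y=r^2-sx$. The function $r-t$ is $m$-valid on $[1,s]$.

If $\xi_1\ge1$, then $\xi_1,\zeta_1\in[1,s]$, and (R1) gives $y<2r-x\le r^2-sx$. If $\xi_1<1$, then all $\zeta_i\in[1,s]$, and (R2) gives $y<r^2-sx$. Both are contradictions.

(b) By (a), the convex function $w(t)=\max\{r^2-st,\ (r^2-t)/s,\ 2\}$ is $(m+1)$-valid for $t\ge2$. We have $x/r\le r\le sx/r\le r^2/2$. If $\xi_1\ge2$, then (R1$'$) gives the contradiction
$$y<w(x/r)+w(sx/r)=(r^2-sx/r)+(g-x/r)=rg-x=y.\qquad\square$$

## 3. At most five trees

Applying (R2) with $w=1$ shows that $(2,r)\in W_1$. Hence $O(2,2)\subseteq W_1$, and Lemma 3 gives $E(2,2)\subseteq W_2$. In particular, $(D_k,D_k)\in W_k$ for $k=1,2$.

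The function equal to $r$ on $[2,r)$ and to $2$ on $[r,\infty)$ is $1$-valid. Using it, we obtain
$$
(4,r^2),\qquad(g,\ r^2-r+2),\qquad(r+2,\ 2r)\quad\in W_2. \tag{3}
$$
The first point follows from (R2), since all $\zeta_i\ge2$. For the second, use in addition $\zeta_r\ge sg/r=r$. For the third, use (R1) if $\xi_1\ge2$. If $\xi_1<2$, all $\zeta_i\ge r$ and (R2) applies.

We next show that
$$O(2g,2g)\subseteq W_3. \tag{4}$$
By symmetry, it suffices to rule out a bad position of type $(3;x,y)$ with $2g\le x\le rg$ and $y=2rg-x$. Lemma 3(b) gives $\xi_1<4$. Since $2g-4\ge r+2$, all $\zeta_i$ lie in $[r+2,4s]$.

The function $w(t)=(2r^2-t)/s$ is $2$-valid on this interval. For $t\le2r$ this follows from $w(t)\ge2r$ and (3). For $2r\le t\le4s$, we have $(t,w(t))\in E(2,2)$. Now (R2) gives $y<(2r^3-sx)/s=y$, a contradiction. This proves (4).

By (4), $(D_3,D_3)=(rg,rg)\in W_3$. By Lemma 3(a), $(D_4,D_4)=(2rg,2rg)\in W_4$. Finally, in a bad position of type $(5;rg^2,rg^2)$, Lemma 3(b) with $u=v=2g$ would give $\xi_1<4g$, whereas $\xi_1\ge g^2\ge4g$. Therefore
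$$(D_k,D_k)\in W_k\qquad(r\ge3,\ k\le5). \tag{5}$$

## 4. Two trees at a time

Write $z^+=\max(z,0)$ and $z^-=\max(-z,0)$.

**Lemma 4.** *Let $c:\mathbb R\to\mathbb R$ be convex, let $\kappa,R>0$ and $\gamma\ge0$, and put*
$$v=c(\kappa),\qquad x=g\kappa+\gamma,\qquad y=r^2c(x/g).$$
*Assume the following.*

1. *The function $s\,c(t)$ is $m$-valid on $[\kappa,2\kappa]$. The function $c(t/s)$ is $m$-valid on $[(s-2)\kappa,s\kappa]$. The function $r\,c(t/r)$ is $(m+1)$-valid on $[s\kappa,2s\kappa]$.*
2. *We have $c(\kappa-d)\le v+sRd$ for some $d\ge2\kappa/s$.*
3. *At least one of the following holds:*
   - *(i) $c(\kappa+t)=v-Rt$ for all $t\ge0$;*
   - *(ii) $\gamma=0$ and $c(2\kappa)\le v-R\kappa$;*
   - *(iii) $\gamma=0$, $r\ge9$, $c(4\kappa/3)\le v-R\kappa/3$, and $c(2\kappa)\le v-5R\kappa/12$.*

*Then a position of type $(m+2;x,y)$ in which every tree has $\xi_1\le2\kappa$ is good.*

*Proof.* Put $\Delta=\kappa$ in cases (i) and (ii), and $\Delta=\kappa/3$ in case (iii). Convexity gives
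$$s\,c(\kappa+a)\le sv-Ra-(s-1)R\min(a,\Delta)\qquad(0\le a\le\kappa), \tag{6}$$
$$c(\kappa-b/s)\le v+Rb\qquad(0\le b\le2\kappa), \tag{7}$$
$$r\,c(\kappa+z/r)\le rv-Rz+(s-1)Rz^-\qquad(-\kappa\le z\le x-r\kappa). \tag{8}$$
For (6), it suffices to check $a=0,\Delta,\kappa$. In case (iii) this uses $(s+2)/(3s)\le5/12$. Assumption 2 gives (7), and also (8) for $z\le0$. For $z>0$, (8) is immediate in case (i). In the other cases it follows from $z/r\le\kappa/s\le\Delta$. In all cases, $y=r^2v-sR\gamma$.

**Setting up.** Suppose the position is bad, and take any two of its trees. Let $A$ be a branch of largest $\mu$-weight among all branches of these two trees. Let $B_1,\dots,B_r$ be the branches of the other tree. Define
$$
\xi=\mu(A),\qquad \varepsilon=\xi-\frac{r\kappa}s,\qquad M=\xi-\kappa,
$$
$$
a_j=\mu(A\setminus B_j)-\kappa,\qquad z_j=x-\mu(B_j)-r\kappa.
$$
Since $x/r\le\xi\le2\kappa$, we have $0\le\varepsilon<M\le\kappa$. Using $\mu(B_j)\le\xi$, we also have
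$$
a_j\le M,\qquad \sum_ja_j=s\varepsilon,\qquad z_j\ge\gamma-\varepsilon,\qquad \sum_jz_j=s\gamma. \tag{9}
$$
Put
$$\psi_j=\frac{\nu(B_j)-rv}{R}+z_j.$$
Then $\sum_j\psi_j=0$. We bound $\psi_j$ in two ways.

**Cutting one tree.** The complement of $B_j$ has $\mu$-weight $r\kappa+z_j\in[s\kappa,2s\kappa]$. By (2) and (8),
$$\psi_j<(s-1)z_j^-. \tag{10}$$
Hence some $z_j$ is negative, and so $\varepsilon>\gamma$. At most $s$ of the $z_j$ are negative, so (9) gives
$$\sum_jz_j^+\le s\gamma+s(\varepsilon-\gamma)=s\varepsilon. \tag{11}$$

**Cutting both trees.** Suppose $a_j\ge0$, and put $\tilde a_j=\min(a_j,\Delta)$. The set $A\setminus B_j$ has $\mu$-weight $\kappa+a_j$. The complement of $A\cup B_j$ has $\mu$-weight $s\kappa-(a_j-z_j)$, where $a_j-z_j\le2\kappa$. By (2), (6), (7) and upward closure,
$$
\nu(B_j\setminus A)<sv-Ra_j-(s-1)R\tilde a_j,\qquad
\nu(B_j\cap A)<v+R(a_j-z_j)^+.
$$
Adding these gives
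$$\psi_j<-(s-1)\tilde a_j+(z_j-a_j)^+. \tag{12}$$

**Summing.** From (10) and (12),
$$
\frac{\psi_j}{s-1}<
\begin{cases}
\varepsilon&\text{if }a_j<0,\\
-\tilde a_j&\text{if }a_j\ge0\text{ and }z_j\le a_j,\\
-\tilde a_j+z_j/s&\text{if }0\le a_j<z_j.
\end{cases}
$$
For the last line, average (10) and (12) with weights $1/s$ and $(s-1)/s$, and use $a_j\ge\tilde a_j$.

Let $\ell$ be the number of indices with $a_j<0$. Let $Z$ be the sum of $z_j$ over indices with $0\le a_j<z_j$. Summing over $j$ gives
$$\sum_{a_j\ge0}\tilde a_j<\ell\varepsilon+\frac Zs. \tag{13}$$
We show that this is impossible.

*Case $M\le\Delta$.* By (9), the left side of (13) is at least $s\varepsilon$, and $\ell\le s$. If $\ell\le s-1$, the right side is at most $s\varepsilon$ by (11). If $\ell=s$, the one remaining index satisfies $a_j\ge s\varepsilon\ge z_j$. Then $Z=0$ and the right side equals $s\varepsilon$. Both possibilities contradict (13).

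*Case $M>\Delta$.* We are in case (iii), so $\gamma=0$, $\Delta=\kappa/3$ and $s\ge8$. For $a_j\ge0$ we have $\tilde a_j\ge a_j\Delta/M$. Hence the left side of (13) is at least $8\kappa\varepsilon/(3M)$.

If $a_j<0$, then $\mu(A\cap B_j)>M$. Therefore $\ell M\le\xi\le2\kappa$.

Each $z_j$ lies in $[-\varepsilon,r\kappa/s]$, an interval of length $\xi$. By convexity, $z_j^+\le(r\kappa/s)(z_j+\varepsilon)/\xi$. Since $\sum_jz_j=0$ and $\xi\ge2M$, it follows that $Z\le g\kappa\varepsilon/(2M)$. The right side of (13) is therefore at most
$$
\Big(2+\frac{r^2}{2s^2}\Big)\frac{\kappa\varepsilon}M\le\Big(2+\frac{81}{128}\Big)\frac{\kappa\varepsilon}M<\frac{8\kappa\varepsilon}{3M}.
$$
This again contradicts (13). $\square$

## 5. Odd $k$ and $r\ge5$

In this section $r\ge5$ and
$$c(t)=\max\Big\{2s+4-st,\ \ 6-t,\ \ \frac{2s+4-t}s\Big\}.$$
The graph of $c$ is symmetric about the diagonal and has corners $(2,4)$ and $(4,2)$.

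Let $K$ be the upward closure of the polygonal path through
$$(2,4s),\quad(4,2s),\quad(2s,4),\quad(4s,2).$$
This set is symmetric and convex. Its lower boundary is the graph of a convex function $w$ on $[2,\infty)$, with
$$w(t)=s\,c(t)\ \text{ on }[2,2s],\qquad w(t)=c(t/s)\ \text{ on }[4,4s]. \tag{14}$$

**Proposition 5.** *If $\sigma>0$ and $\sigma K\subseteq W_m$, then $(3r\sigma,3r\sigma)\in W_{m+1}$ and $g\sigma K\subseteq W_{m+2}$.*

*Proof.* Choose units so that $\sigma=1$. We first prove that
$$r\,c(t/r)\text{ is $(m+1)$-valid on }[6,\,2s^2+4]. \tag{15}$$
Consider a bad position of type $(m+1;x,y)$ with $y=r\,c(x/r)$.

- If $2r\le x\le4r$, then (R1$'$) and (14) give $y<w(x/r)+w(sx/r)=y$.
- If $6\le x\le2r$ and $\xi_1\ge2$, then (R1$'$) gives $y<w(2)+w(x-2)=6r-x\le y$.
- If $6\le x\le2r$ and $\xi_1<2$, then all $\zeta_i\in[4,2s]$, and (R2) gives $y<r(2s+4)-sx=y$.

This proves validity on $[6,4r]$. Since $r\,c(6/r)=2s^2+4$, reflection in the diagonal gives the rest of (15). Taking $t=3r$ proves the first assertion.

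For the second assertion, by symmetry it suffices to rule out a bad position of type $(m+2;x,y)$ with
$$x=g\lambda,\qquad y=r^2c(\lambda),\qquad 2\le\lambda\le s+2.$$
Put $\kappa=\min(\lambda,4)$. We claim that every tree has $\xi_1<2\kappa$.

If $\lambda\le4$, then $O(\kappa,c(\kappa))\subseteq K$ by (14) and convexity, so Lemma 3(b) proves the claim. Suppose $\lambda>4$ and $\xi_1\ge8$. Then $8\le\xi_1\le\zeta_1\le(s+2)g-8\le2s^2+4$. By (15), (R1$'$) and (14),
$$y<r\,c(\lambda/s)+r\,c(\lambda)=r^2c(\lambda),$$
a contradiction. This proves the claim.

Now apply Lemma 4 with
$$\gamma=g(\lambda-\kappa),\qquad d=\kappa/2,\qquad R=\frac{c(\kappa)-c(2\kappa)}{\kappa}.$$
Assumption 1 follows from (14), (15) and $s\ge4$. Assumption 2 holds because, for $2\le\kappa\le4$,
$$c(\kappa/2)-c(\kappa)=2s-2-\frac{(s-2)\kappa}2=\frac s2\big(c(\kappa)-c(2\kappa)\big).$$
Condition 3(ii) holds if $\lambda\le4$, and 3(i) holds if $\lambda>4$. So the position is good, a contradiction. $\square$

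Since $g\ge6$, the four vertices of $(g/3)K$ lie in $E(2,2)$. Hence $(g/3)K\subseteq W_2$. By induction, $(g^j/3)K\subseteq W_{2j}$ and $(rg^j,rg^j)\in W_{2j+1}$ for all $j\ge1$. Thus
$$(D_k,D_k)\in W_k\qquad(r\ge5,\ k\text{ odd}). \tag{16}$$

## 6. All $k$ and $r\ge9$

To include even $k$ we use a nonconvex region. In this section $r\ge9$ and
$$c(t)=\max\Big\{6r-2st,\ \ 12-2t,\ \ 6-\frac t2,\ \ \frac{6r-t}{2s}\Big\}.$$
The graph of $c$ is symmetric about the diagonal and has corners $(3,6)$, $(4,4)$ and $(6,3)$. The set
$$L_1=\{(x,y):x\ge3,\ y\ge\max(s\,c(x),2r)\}$$
is convex, with vertices $(3,6s)$, $(4,4s)$, $(6,3s)$ and $(2r,2r)$. Let $L_2$ be its reflection in the diagonal, and put $L=L_1\cup L_2$.

We first observe that
$$O(u,c(u))\subseteq L\qquad(3\le u\le6). \tag{17}$$
The function $1/u+1/c(u)$ equals $1/2$ at $u=3,4,6$ and is convex between consecutive ones of these points. So it is at most $1/2$ on $[3,6]$. Consequently, the segment from $(u,sc(u))\in L_1$ to $(su,c(u))\in L_2$ meets the diagonal at a point $(z,z)$ with $z\ge2r$. This point lies in $L_1\cap L_2$, and (17) follows from the convexity of $L_1$ and $L_2$.

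**Proposition 6.** *If $\sigma>0$ and $\sigma L\subseteq W_m$, then $(4r\sigma,4r\sigma)\in W_{m+1}$ and $g\sigma L\subseteq W_{m+2}$.*

*Proof.* Choose units so that $\sigma=1$. We have three validity statements.

- The function $s\,c(t)$ is $m$-valid on $[3,2r]$, by the definition of $L_1$.
- The function $c(t/s)$ is $m$-valid on $[3,6s]$. Use (17) with $u=3$ for $t\le3s$, and with $u=t/s$ otherwise.
- The function $r\,c(t/r)$ is $(m+1)$-valid on $[6,6r^2-12s]$. Indeed, (17) and Lemma 3(a) give $E(u,c(u))\subseteq W_{m+1}$. Use $u=3$ for $t\le3r$, $u=t/r$ for $3r\le t\le6r$, and $u=6$ for $t\ge6r$.

Taking $t=4r$ in the last statement proves the first assertion. These statements also give assumption 1 of Lemma 4 for every $\kappa\in[3,6]$.

For the second assertion, it suffices to rule out a bad position of type $(m+2;x,y)$ with
$$x=g\lambda,\qquad y=r^2c(\lambda),\qquad 3\le\lambda\le2r.$$
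Put $\kappa=\min(\lambda,6)$ and $\gamma=g(\lambda-\kappa)$. Then $x/\kappa+y/c(\kappa)=rg$ and $g\le x/\kappa\le rg/3$. By (17) and Lemma 3(b), every tree has $\xi_1<2\kappa$.

If $\lambda>6$, Lemma 4 applies with $R=1/(2s)$, $d=2$ and condition 3(i).

Suppose $\lambda=\kappa\le6$, and define
$$
P=c(3\kappa/4)-c(\kappa),\qquad Q_1=s\big(c(\kappa)-c(4\kappa/3)\big),\qquad Q_2=s\big(c(\kappa)-c(2\kappa)\big).
$$
Take $d=\kappa/4$ and $R=4P/(s\kappa)$, so that assumption 2 holds. Condition 3(iii) becomes
$$Q_1\ge\tfrac43P,\qquad Q_2\ge\tfrac53P.$$
The quantities $P,Q_1,Q_2$ are affine in $\kappa$ between consecutive columns of the following table.

| $\kappa$ | $3$ | $4$ | $9/2$ | $16/3$ | $6$ |
|---|---|---|---|---|---|
| $P$ | $3s/2$ | $2$ | $3/2$ | $2/3$ | $3/4$ |
| $Q_1$ | $2s$ | $2s/3$ | $3s/4$ | $s/3+5/9$ | $1$ |
| $Q_2$ | $3s$ | $s+1$ | $3s/4+3/2$ | $s/3+7/3$ | $3$ |

Since $s\ge8$, both inequalities hold in every column, and hence throughout $[3,6]$. So Lemma 4 applies for every $\lambda$ and shows that the position is good, a contradiction. $\square$

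It remains to start the induction.

**Lemma 7.** *We have $(g/2)L\subseteq W_3$.*

*Proof.* It suffices to rule out a bad position of type $(3;x,y)$ with $x=g\lambda/2$ and $y=r^2c(\lambda)/2$, where $3\le\lambda\le2r$. Since $r\ge9$, we have $x\ge3g/2\ge r+6$. The last two terms in the definition of $c$ give
$$y\ge3r^2-\frac{sx}2,\qquad y\ge\frac{3rg-x}2\ge rg. \tag{18}$$
We use the points in (3) and their reflections.

Suppose $\xi_1<4$. Then all $\zeta_i\in[r+2,4s]$. The function $3r-t/2$ is $2$-valid on this interval, because it is at least $2r$ for $t\le2r$ and at least $r+2$ for $t\le4s$. Now (R2) gives $y<3r^2-sx/2$, contradicting (18).

Suppose $\xi_1\ge4$, so that $(\xi_1,r^2)\in W_2$. We apply (R1) in four cases.

- If $\zeta_1\le2r$, then $(\zeta_1,2r^2-s\zeta_1)\in E(2,2)$. Hence $y<3r^2-s\zeta_1\le3r^2-sx/2$.
- If $\zeta_1\ge2r$ and $\xi_1\ge g$, then $y<(r^2-r+2)+(r+2)\le rg$.
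- If $\zeta_1\ge r^2-r+2$, then $y<r^2+g=rg$.
- Otherwise $\xi_1<g$ and $2r<\zeta_1<r^2-r+2$. Then $x<r^2+4$, and $y<r^2+r+2\le(3rg-x)/2$.

Each case contradicts (18). $\square$

By Lemma 7 and Proposition 6, $(g^j/2)L\subseteq W_{2j+1}$ and $(2rg^j,2rg^j)\in W_{2j+2}$ for all $j\ge1$. Together with (5) and (16), this gives
$$(D_k,D_k)\in W_k\qquad(r\ge9,\ k\ge1). \tag{19}$$

## 7. A lower bound for all $r$ and $k$

**Proposition 8.** *For all $r\ge3$ and $k\ge1$, we have $(C_rg^{k/2},C_rg^{k/2})\in W_k$, where*
$$C_r=\sqrt s+1+\frac r{2(r-2)\sqrt s}.$$

*Proof.* For $z>b>0$, let
$$H(b,z)=\{(x,y):x,y>b,\ (x-b)(y-b)\ge(z-b)^2\}.$$
Since $(2,r),(r,2)\in W_1$, we have $H(2,r)\subseteq W_1$.

Suppose $H(b,z)\subseteq W_m$. Put $F(x)=(x/r-b)(sx/r-b)$, and let $z'>rb$ solve $F(z')=(z-b)^2$. We claim that $H(2b,z')\subseteq W_{m+1}$.

Take $(x,y)\in H(2b,z')$. By symmetry assume $x\ge y$, so that $x\ge z'$. The function $w(t)=b+(z-b)^2/(t-b)$ is convex and $m$-valid for $t>b$. In a bad position of type $(m+1;x,y)$, (R1$'$) with $t=x/r$ would give
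$$y<2b+\frac{F(z')(x-2b)}{F(x)}\le2b+\frac{(z'-2b)^2}{x-2b}.$$
The second inequality holds because
$$\frac{F(x)}{(x-2b)^2}=\frac1g-\Big(1-\frac4g\Big)\Big(\frac b{x-2b}+\frac{b^2}{(x-2b)^2}\Big)$$
is increasing for $x>2b$. This contradicts $(x,y)\in H(2b,z')$ and proves the claim.

Put $\eta=\sqrt g/2>1$. Solving the quadratic for $z'$ shows that $H(2^m,2^m\tau_m)\subseteq W_m$, where
$$\tau_1=\frac r2,\qquad \tau_{m+1}=\eta^2+\eta\sqrt{(\tau_m-1)^2+\eta^2-1}.$$
This recurrence implies
$$\tau_{m+1}-1\ge\eta(\tau_m-1),\qquad \tau_{m+1}\le\eta^2+\eta(\tau_m-1)+\frac{\eta(\eta^2-1)}{2(\tau_m-1)}.$$
Hence the function $\Phi(\tau)=\tau+\eta+\eta^2/(2(\tau-1))$ satisfies $\Phi(\tau_{m+1})\le\eta\,\Phi(\tau_m)$. It follows that
$$2^k\tau_k\le2^k\eta^{k-1}\Phi(r/2)=C_rg^{k/2}.\qquad\square$$

For $r=3,\dots,8$, the constants $C_r$ are less than $3.48,\ 3.31,\ 3.42,\ 3.58,\ 3.74,\ 3.90$, respectively. The ratio $D_k/g^{k/2}$ equals $\sqrt s$ or $2s/r$, so it is at least $4/3$. Together with (19), this gives
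$$(3D_k,3D_k)\in W_k\qquad(r\ge3,\ k\ge1). \tag{20}$$

## 8. The upper bound

We use the idea of Snir and Yuster: independent stars, together with one double star when $k$ is even. In the arXiv version of [3], each arm of a star splits into two. For $r\ge4$ this is not enough. For example, with $r=4$ and $\alpha=1/8$, case (v) in the proof of their Theorem 2.2 gives the pair $\{9/128,7/128\}$. Both entries exceed $3/64$. Splitting each arm into $r-1$ parts repairs the construction.

**Proposition 9.** *Let $r\ge3$ and $k\ge1$. For infinitely many $n$, there are $k$ trees of maximum degree at most $r$, with leaves labelled by $[n]$, in which all simultaneously separated sets satisfy $\min(|X|,|Y|)\le n/D_k$.*

*Proof.* Fix a complete rooted $s$-ary tree with at least $D_k$ leaves. Form a *star* by joining a new vertex to the roots of $r$ copies. Form a *double star* by joining the roots of two copies. Call the joining edges *central*.

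Take $k$ stars if $k$ is odd, and $k-1$ stars and one double star if $k$ is even. As the label set, take the product of their $k$ leaf sets and an arbitrary nonempty finite set. In the $i$th tree, replace each leaf $p$ by a rooted binary tree whose leaves are the labels with $i$th coordinate $p$.

An edge inside one of these binary trees has a side of size at most $n/D_k$, so we may disregard such edges. For the other edges, sides from different trees are independent subsets of the product. If the chosen sides have densities $t_i$, the two maximal separated sets have densities $\prod t_i$ and $\prod(1-t_i)$.

In a star, the smaller side has density $1/r$ at a central edge and at most $1/(rs)$ at any other edge. In a double star, the corresponding values are $1/2$ and at most $1/(2s)$.

Let $j$ be the number of stars, which is odd, and put $\delta=1/D_j$. Then $g^{-j}=s\delta^2$. Let $\alpha,\beta$ be the two products taken over the stars, and let $e$ be the number of noncentral edges chosen in them. A central edge has $t(1-t)=1/g$. A noncentral edge has
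$$t(1-t)\le\frac1g\cdot\frac{s^2+s-1}{s^3}\le\frac1g\cdot\frac5{4s}.$$
Therefore
$$\alpha\beta\le s\delta^2\Big(\frac5{4s}\Big)^e. \tag{21}$$

We claim that $\min(\alpha,\beta)\le\delta$.

- If $e=0$, then $(\alpha,\beta)=(\delta s^i,\delta s^{1-i})$ for some integer $i$, and the claim follows.
- If $e=1$, say the smaller side of the noncentral edge contributes to $\alpha$. Then $\alpha\le\delta s^{i-1}$ and $\beta\le r\delta s^{-i}$ for some integer $i$. If $i\le1$, then $\alpha\le\delta$. If $i\ge2$, then $\beta\le\delta$, since $r\le s^2$.
- If $e\ge2$, then (21) gives $\alpha\beta\le\delta^2$.

This settles odd $k$.

For even $k$ we need the bound $\delta/2$. The two densities are $\alpha t$ and $\beta(1-t)$, where we may assume $t\le1/2$. If $t=1/2$, the claim suffices. Otherwise $t\le1/(2s)$. If $e=0$, then $\alpha\le s\delta$ or $\beta\le\delta/s$, and either gives the bound. If $e\ge1$, then (21) gives
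$$\alpha\beta\,t(1-t)\le\frac54\delta^2\cdot\frac{2s-1}{4s^2}\le\frac{\delta^2}4.\qquad\square$$

## 9. Completing the proofs

*Proof of Theorem 1.* Proposition 9 gives $f(r,k)\le1/D_k$. When all labels are on leaves, the lower bounds follow from (1) together with (5), (16), (19) and (20).

For general trees, root each tree at a leaf. For every labelled vertex that is not a leaf, subdivide the edge to its parent, attach a new leaf to the subdividing vertex, and move the label to that leaf. The maximum degree remains at most $r$.

Take simultaneously separated sets in the new trees, each of size at least $2$. None of the cuts uses a new pendant edge. The partition of $[n]$ at any other edge differs in at most one label from the partition at an edge of the original tree. Deleting at most $k$ labels therefore gives sets that are simultaneously separated in the original trees. This loss does not affect the limit. $\square$

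*Proof of Corollary 2.* Let $r=3$. If $(z,z)\in W_k$ and $n>z$, then (1) gives simultaneously separated sets of size at least $2$, and hence a common quartet. Now use (5) with $D_4=27$ and $D_5=243/4$, and Proposition 8 with $C_3<3.5$ and $\sqrt g=3/\sqrt2$. $\square$
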